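\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, dsfont, mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}
\setcitestyle{authoryear,open={(},close={)}}
\allowdisplaybreaks

\title{Non-Manipulable Learning against Opponents with Hidden Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
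\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathds{1}}
\newcommand{\Stack}{\textnormal{\sffamily Stack}}
\newcommand{\Gain}{\textnormal{\sffamily Gain}}
\newcommand{\Reg}{\textnormal{\sffamily Reg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\maketitle

\begin{abstract}
A learning algorithm is non-manipulable if no opponent can earn much more than her Stackelberg value by playing against it. \citet{ACMMSS25} give such an algorithm for Bayesian games with a polynomial rate, but it must observe the opponent's entire map from types to actions in every round. When the opponent's types stay private, the known general guarantees require exponentially many rounds.

We show that a polynomial rate is possible in every two-player Bayesian game with independent private values. Our bounds are polynomial in the numbers of actions and independent of the numbers of types. Over $T$ rounds, a no-regret learner can limit the opponent's gain over her Stackelberg value to $\tilde O(\sqrt T)$ if it sees her action distributions, which is optimal, and to $\tilde O(T^{3/4})$ if it sees only her realized actions, where we prove a lower bound of $\tilde\Omega(T^{2/3})$. Against single-crossing opponents, we obtain $\tilde O(\sqrt T)$ from realized actions in polynomial time. In particular, in a repeated first-price auction, a rival bidder with an arbitrary unknown value distribution gains only $O(\sqrt{T\log T})$, however fine the bid grid is.
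\end{abstract}

\section{Introduction}
Consider two players who meet in the same Bayesian game for $T$ rounds, each drawing a fresh private type in every round. One of them, the \emph{learner}, runs a learning algorithm. The other, the \emph{optimizer}, knows this algorithm and plans against it. The standard benchmark for the optimizer is her \emph{Stackelberg value}, the most she can earn in one round by committing to a strategy to which the learner best responds. In non-degenerate games she can secure nearly this much per round against any no-regret algorithm, and against common algorithms she can sometimes earn much more~\citep{BMSW18,DSS19}. This happens even in first-price auctions~\citep{RZ24}. An algorithm is \emph{non-manipulable} if it holds every optimizer to her Stackelberg value, up to a total gain of $o(T)$, without knowing her payoffs.

If the learner has no private type, then minimizing swap regret is enough~\citep{DSS19}. For a learner with private types, \citet{MMSS22} obtain non-manipulability by minimizing polytope swap regret, with a regret bound and a running time that are exponential in the number of types. \citet{ACMMSS25} remove both exponential dependencies by introducing \emph{profile swap regret}. Their learner, however, observes the optimizer's whole strategy after each round. If the optimizer also has private types, this means that the learner is told how each of her types would have acted. A bidder in an auction has no such information. It may see a rival's bid, but it sees neither the value behind the bid nor the bids of the rival's other values. This leaves the following question open:
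\begin{quote}
Can a learner in a Bayesian game be non-manipulable at a polynomial rate if the optimizer's types remain private?
\end{quote}

Minimizing profile swap regret with respect to the observed actions does not answer the question. A learner can have zero such regret while an optimizer with two hidden types gains $\Omega(T)$ (Proposition~\ref{prop:separation}). Nevertheless, we show that the answer is yes for all games with independent private values. Let $m$ and $n$ be the numbers of actions of the learner and of the optimizer. Under \emph{action feedback}, the learner sees the optimizer's realized action. Under \emph{distribution feedback}, it sees the distribution of that action, averaged over her types. In both models it is told nothing about her type space, her prior, her payoffs, or her realized types.

\begin{theorem}[Informal statement of Theorem~\ref{thm:general}]\label{thm:intro_general}
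In every game there is a learner with regret $O(\sqrt{nT})$ against which every optimizer gains at most $\mathrm{poly}(m,n)\cdot\tilde O(\sqrt T)$ under distribution feedback. Under action feedback, the same holds with gain $\mathrm{poly}(m,n)\cdot\tilde O(T^{3/4})$, and with gain $\tilde O(\sqrt{cmnT})$ for optimizers with at most $c$ types.
\end{theorem}

The learners in Theorem~\ref{thm:intro_general} do not run in polynomial time. In auctions and many other applications, the optimizer's payoffs are \emph{single-crossing}, meaning that higher types benefit more from higher actions. For this class we obtain both the $\sqrt T$ rate and computational efficiency from the weaker feedback.

\begin{theorem}[Informal statement of Theorem~\ref{thm:single_crossing} and Corollary~\ref{cor:auction}]
Under action feedback, there is a polynomial-time learner with regret $O(\sqrt{nT})$ against which every single-crossing optimizer gains at most $O(\sqrt{mT(n+\log T)})$. In any monotone two-bidder auction with $K$ possible bids, the regret improves to $O(\sqrt{T\log K})$ and the rival's gain to $O(\sqrt{T\log T})$.
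\end{theorem}

Without single crossing, the two feedback models are provably different.

\begin{theorem}[Informal statement of Proposition~\ref{prop:sqrt} and Theorem~\ref{thm:lower}]
A gain of $\Omega(\sqrt T)$ is unavoidable under distribution feedback. Under action feedback, there are games with $O(\log T)$ actions in which, against every learner, some optimizer with at most $c$ types gains $\tilde\Omega(\min\{\sqrt{cT},T^{2/3}\})$.
\end{theorem}

For comparison, the earlier general methods that apply to hidden types need exponentially many rounds to reach an average gain of $\eps$. The dependence is exponential in the number of the learner's types~\citep{MMSS22}, in $1/\eps$~\citep{DDFG24,PR24}, or, for best responses to fully calibrated forecasts, in $n$~\citep{FV97,HPY23}. All of our learners need only $\mathrm{poly}(m,n,1/\eps)$ rounds, even if both type spaces are infinite, and they need no non-degeneracy assumption.

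\subsection{Technical overview}
We first recall why the earlier analysis needs the optimizer's strategy, and then explain what replaces it.

\paragraph*{The analysis in~\citet{ACMMSS25}.} Let $s^{(t)}$ and $\sigma^{(t)}$ be the strategies of the learner and of the optimizer at round $t$. Any payoff of the optimizer is a linear function of the tensor $\frac1T\sum_t s^{(t)}\otimes\sigma^{(t)}$. The learner uses approachability to steer this tensor toward the convex hull of the products $s\otimes\sigma$ in which $s$ best responds to $\sigma$. With hidden types, the learner cannot observe the tensor and does not even know its dimension.

\paragraph*{Our approach.} We maximize over everything that the learner cannot see. Let $F$ describe the optimizer's types and payoffs. We define $U_F(\pi,y)$ as the most she can earn when the learner's action has distribution $\pi$ and her own action has distribution $y$. This is the value of an optimal transport problem between her types and her actions, so it is convex in $\pi$ and concave in $y$. Suppose that the learner best responds to a forecast $q$ of $y$, which gives its action some distribution $\pi_q$. Then $U_F(\pi_q,q)$ is at most the Stackelberg value, and concavity yields
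\begin{equation}\label{eq:overview}
\text{optimizer's gain in this round}\;\le\;U_F(\pi_q,y)-U_F(\pi_q,q)\;\le\;\ip{\nabla_yU_F(\pi_q,q)}{y-q}.
\end{equation}
Each of the two upper bounds is a \emph{test} of the forecast. The second is linear in $y$, so one realized action gives an unbiased estimate of it. Our meta-algorithm passes all tests in a family, up to the regret of an online algorithm that uses those tests as experts.

It remains to show that the tests of all optimizers form a small family. For a single-crossing optimizer, the optimal transport assigns consecutive intervals of type quantiles to increasing actions. The gradient in~\eqref{eq:overview} is then a combination of threshold functions of the forecast, with coefficients whose sum telescopes. For general optimizers we sparsify the type distribution by sampling, which gives an $\eps$-net whose size has logarithm $\mathrm{poly}(m,n)\cdot\tilde O(\eps^{-2})$.

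For the lower bound, we first use optimizers with a single type to force the learner through $L$ different strategies. We then give the optimizer one hidden type for each of them. This type profits whenever the learner, while using the corresponding strategy, guesses the bias of a coin incorrectly. The learner must therefore estimate $L$ biases separately, which costs about $\sqrt{LT}$.

\subsection{Related work}
\citet{BMSW18} and \citet{DSS19} initiated the study of optimizers who play against learners. \citet{MMSS22} introduced polytope swap regret for Bayesian games. \citet{RZ24} and \citet{ACMMSS25} show that it must be small if the learner sees only its own rewards and the optimizer may have arbitrarily many actions. Our model lies between that setting and the one with observed strategies, since the optimizer's actions are visible but her types are not. \citet{AFFLS26} simplify the minimization of profile swap regret using the response-based approachability of \citet{BS15}, and \citet{CFLW26} consider several learners. \citet{FST26a,FST26b} study learners with budgets. The first of these papers allows both bidders to have random values, and it bounds the manipulability of a controller that adjusts a single pacing multiplier.

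\citet{KSS24} showed that a bidder's utility in a first-price auction is concave in the quantile representation of her strategy. \citet{Zhao26} extended this representation to all monotone auction formats, and he and \citet{CLWZ26} proved that low linearized regret in it caps a seller's revenue. The formula in Lemma~\ref{lem:quantile} is this concave representation, written for single-crossing payoffs and applied to the opponent. Optimal transport also describes players whose actions are observed without their types in credible persuasion~\citep{LL24} and in reputation games~\citep{LW25}.

The forecasting step of our meta-algorithm is known in several forms. It goes back to weak calibration~\citep{KF08} and defensive forecasting~\citep{VTS05}. \citet{NRRX25} use unbiased forecasts for decision making, and \citet{FP26} reduce multicalibration to online learning through expected variational inequalities~\citep{ZATBFCS25}. Like \citet{FST26b}, we compute the forecasts by simulating a no-regret algorithm. Their paper also uses step functions as tests. We further use Maurey's sampling argument and the hierarchical experts algorithm of \citet{CGGG17}, and our lower bound uses early stopping, as in the calibration lower bound of \citet{QV21}. Our contributions are the reduction from hidden types to the tests in~\eqref{eq:overview}, the bounds on the complexity of these tests, and the lower bound.

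\section{Preliminaries}
\subsection{Bayesian games}
The learner's actions are $[m]$ and the optimizer's actions are $[n]$, where $m,n\ge2$. The learner's type $\theta$ is drawn from an arbitrary distribution. Type $\theta$ has a nonempty set $A_\theta\subseteq[m]$ of available actions and a payoff $u(\theta,a,j)\in[-1,1]$, both measurable in $\theta$. We call these data the \emph{game}. They are known to the learner.

A \emph{learner strategy} $s$ measurably maps each type $\theta$ to a distribution over $A_\theta$. It induces an action distribution $\pi(s)\in\Delta([m])$ and a vector $\ell(s)\in[-1,1]^n$, whose $j$-th entry is the learner's expected payoff against action $j$. Both are affine in $s$. The strategy $s$ is a \emph{best response} to $y\in\Delta([n])$ if it maximizes $\ip{\ell(s)}{y}$. For $q\in\Delta([n])$, we let $s_q$ be the best response to $q$ in which each type takes its lowest-numbered optimal action, and we write $\pi_q:=\pi(s_q)$ and $\ell_q:=\ell(s_q)$.

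We identify a type of the optimizer with its payoff matrix. Thus an \emph{optimizer} is a Borel probability distribution $F$ over matrices $M\in[-1,1]^{m\times n}$, and her number of types is the size of its support. An \emph{optimizer strategy} $\sigma$ is a joint distribution of a type $M\sim F$ and an action $J\in[n]$. We let $y(\sigma)\in\Delta([n])$ be the distribution of $J$. The two players' types are independent, so her expected payoff against $s$ is $\E_\sigma[(\pi(s)^\top M)_J]$. Her \emph{Stackelberg value} is
\[
\Stack(F):=\sup\big\{\E_\sigma[(\pi(s)^\top M)_J]\;\big|\;s\text{ is a best response to }y(\sigma)\big\}.
\]

\subsection{Repeated game with hidden types}
The game is repeated for $T\ge2$ rounds, and round $t$ proceeds as follows.
\begin{enumerate}[(1)]
\item The learner chooses a strategy $s^{(t)}$.
\item The optimizer, who knows the learner's algorithm, the history, and $s^{(t)}$, chooses a strategy $\sigma^{(t)}$. We write $y^{(t)}:=y(\sigma^{(t)})$.
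\item Fresh independent types $\theta^{(t)}$ and $M^{(t)}$ are drawn, and the strategies produce actions $a^{(t)}$ and $j^{(t)}$.
\item The learner receives a vector $z^{(t)}\in\Delta([n])$. Under \emph{distribution feedback}, $z^{(t)}=y^{(t)}$. Under \emph{action feedback}, $z^{(t)}$ is the standard basis vector of $j^{(t)}$.
\end{enumerate}
The learner's algorithm may depend on the game and on $T$, but not on $F$. Its \emph{regret} is
\[
\Reg:=\sup_s\sum_{t\in[T]}\ip{\ell(s)-\ell(s^{(t)})}{z^{(t)}}.
\]
Our regret bounds hold for every feedback sequence.

\begin{definition}
The gain of an optimizer $F$ against a learner is
\[
\Gain(F):=\sup\;\E\Big[\sum_{t\in[T]}M^{(t)}_{a^{(t)},j^{(t)}}\Big]-T\cdot\Stack(F),
\]
where the supremum is over all adaptive and randomized ways of choosing $\sigma^{(1)},\dots,\sigma^{(T)}$.
\end{definition}

\subsection{Two standard tools}
The multiplicative weights update (MWU) algorithm gives each expert a probability proportional to the exponential of a learning rate times its cumulative reward. Its output does not change when all rewards of a round are shifted by the same amount.

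\begin{lemma}[{\citet[Theorem 2.2]{CL06}}]\label{lem:mwu}
Suppose that there are $N$ experts and $S$ rounds, and that in each round the rewards of any two experts differ by at most $\rho$. With learning rate $\sqrt{8\ln(N)/S}/\rho$, the cumulative expected reward of MWU is at least that of the best expert minus $\rho\sqrt{S\ln(N)/2}$.
\end{lemma}

\begin{lemma}[{Kantorovich duality, \citet[Theorem 1.3]{Villani03}}]\label{lem:duality}
Let $F$ be a Borel probability distribution on a compact metric space, let $f(M,j)$ be continuous in $M$ for each $j\in[n]$, and let $y\in\Delta([n])$. The supremum of $\E[f(M,J)]$ over all joint distributions with $M\sim F$ and $J\sim y$ equals
\[
\inf_{\lambda\in\R^n}\Big\{\ip{\lambda}{y}+\E_{M\sim F}\Big[\max_{j\in[n]}\big(f(M,j)-\lambda_j\big)\Big]\Big\}.
\]
\end{lemma}

\subsection{Discussion of the model}
\paragraph*{Private values.} The learner's payoff does not depend on the optimizer's type, so the learner can evaluate it from the observed actions. The optimizer's payoff may depend on the learner's type, as it does in~\citet{MMSS22}. If the learner has $c_L$ types, we rename its actions as pairs $(\theta,a)$ and make $(\theta,a)$ available only to type $\theta$. Our bounds then hold with $c_Lm$ in place of $m$.

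\paragraph*{Computation.} We count operations on real numbers and calls to an oracle that evaluates $s_q$, $\pi_q$, and $\ell_q$ for a given $q$. The oracle concerns only the learner's own types. It runs in polynomial time if they are listed explicitly.

\section{The reduced utility of the optimizer}
In this section, we express the optimizer's best possible payoff in terms of the two action distributions, and we bound the complexity of the resulting functions.

\subsection{Optimal transport from types to actions}
\begin{definition}
The reduced utility of an optimizer $F$ is the function
\[
U_F(\pi,y):=\sup\big\{\E_\sigma[(\pi^\top M)_J]\;\big|\;y(\sigma)=y\big\}
\]
on $\Delta([m])\times\Delta([n])$. Her gain function is $g_F(q,y):=U_F(\pi_q,y)-U_F(\pi_q,q)$.
\end{definition}

We also write $\Phi_F(\pi,\lambda):=\E_{M\sim F}[\max_j((\pi^\top M)_j-\lambda_j)]$.

\begin{lemma}\label{lem:reduced}
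For every optimizer $F$, the following hold.
\begin{enumerate}[i.]
\item $U_F(\pi,y)$ is convex in $\pi$, and $U_F(\pi_q,q)\le\Stack(F)$ for every $q$.
\item $U_F(\pi,y)=\min_{\lambda\in[-1,1]^n}\{\ip{\lambda}{y}+\Phi_F(\pi,\lambda)\}$.
\item There is a map $\lambda_F:\Delta([n])\to[-1,1]^n$ such that $g_F(q,y)\le\ip{\lambda_F(q)}{y-q}$ for all $q,y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $U_F(\cdot,y)$ is a supremum of linear functions. Every $\sigma$ with $y(\sigma)=q$ forms, together with $s_q$, a feasible pair in the definition of $\Stack(F)$. This proves (i).

Lemma~\ref{lem:duality} gives (ii) with an infimum over $\R^n$. The objective does not change if we add a constant to all entries of $\lambda$, so we may assume that the smallest entry is $\lambda_{j_0}=-1$. Then $(\pi^\top M)_{j_0}-\lambda_{j_0}\ge0$, whereas $(\pi^\top M)_j-\lambda_j\le0$ whenever $\lambda_j\ge1$. Hence lowering to $1$ all entries that exceed $1$ leaves $\Phi_F$ unchanged and does not increase $\ip{\lambda}{y}$. The infimum is therefore attained in $[-1,1]^n$.

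For (iii), let $\lambda_F(q)$ be the minimizer in (ii) at $(\pi_q,q)$ that has the smallest Euclidean norm. Applying (ii) at $(\pi_q,y)$, we get
\[
U_F(\pi_q,y)\le\ip{\lambda_F(q)}{y}+\Phi_F(\pi_q,\lambda_F(q))=U_F(\pi_q,q)+\ip{\lambda_F(q)}{y-q}.\qedhere
\]
\end{proof}

\subsection{Single-crossing optimizers}
\begin{definition}
An optimizer $F$ is single-crossing if it is the distribution of $M(\zeta)$, where $\zeta$ is uniform on $[0,1]$ and $M:[0,1]\to[-1,1]^{m\times n}$ is a measurable map such that
\[
D_{a,k}(\zeta):=M_{a,k+1}(\zeta)-M_{a,k}(\zeta)
\]
is non-decreasing in $\zeta$ for all $a\in[m]$ and $k\in[n-1]$.
\end{definition}

We think of $\zeta$ as the quantile of the optimizer's type. For $y,q\in\Delta([n])$, we write $Y_k:=\sum_{j\le k}y_j$ and $Q_k:=\sum_{j\le k}q_j$. Let $\one_{>k}\in\{0,1\}^n$ be the indicator vector of $\{k+1,\dots,n\}$, and define the \emph{threshold maps}
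\[
\kappa_{k,i}(q):=\one[Q_k\ge i/T]\cdot\one_{>k},\qquad k\in[n-1],\;i\in[T].
\]
These maps do not depend on the optimizer.

\begin{lemma}\label{lem:quantile}
If $F$ is single-crossing, then
\begin{equation}\label{eq:quantile}
U_F(\pi,y)=\sum_{a\in[m]}\pi_a\Big(\int_0^1M_{a,1}(\zeta)\,d\zeta+\sum_{k=1}^{n-1}\int_{Y_k}^1D_{a,k}(\zeta)\,d\zeta\Big).
\end{equation}
Moreover, the numbers $c_{a,k,i}:=D_{a,k}(\frac iT)-D_{a,k}(\frac{i-1}T)\ge0$ satisfy $\sum_{k,i}c_{a,k,i}\le4$ for each $a$, and $g_F(q,y)\le\ip{h_F(q)}{y-q}+4/T$ for all $q,y$, where
\begin{equation}\label{eq:hF}
h_F(q):=\sum_{a\in[m]}\pi_{q,a}\Big(M_{a,\cdot}(0)+\sum_{k=1}^{n-1}\sum_{i=1}^Tc_{a,k,i}\,\kappa_{k,i}(q)\Big).
\end{equation}
\end{lemma}
\begin{proof}
We have $M_{a,J}(\zeta)=M_{a,1}(\zeta)+\sum_kD_{a,k}(\zeta)\one[J>k]$. If $J\sim y$, then the event $J>k$ has probability $1-Y_k$. Since $D_{a,k}$ is non-decreasing, $\E[D_{a,k}(\zeta)\one[J>k]]\le\int_{Y_k}^1D_{a,k}$. The strategy that plays $j$ when $\zeta\in(Y_{j-1},Y_j]$ attains equality for all $a$ and $k$ at once. This proves Eq.~\eqref{eq:quantile}.

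Summing $c_{a,k,i}$ first over $i$ and then over $k$ gives
\[
\sum_{k,i}c_{a,k,i}=\big(M_{a,n}(1)-M_{a,1}(1)\big)-\big(M_{a,n}(0)-M_{a,1}(0)\big)\le4.
\]
Next, let $\hat D_{a,k}(\zeta):=D_{a,k}(\lfloor T\zeta\rfloor/T)=D_{a,k}(0)+\sum_ic_{a,k,i}\one[\zeta\ge i/T]$. By monotonicity, $\int_0^1|D_{a,k}-\hat D_{a,k}|\le\frac1T\sum_ic_{a,k,i}$. Reading the integrals below as oriented integrals, we obtain
\begin{align*}
g_F(q,y)&=\sum_{a,k}\pi_{q,a}\int_{Y_k}^{Q_k}D_{a,k}(\zeta)\,d\zeta&&\text{(By Eq.~\eqref{eq:quantile})}\\
&\le\sum_{a,k}\pi_{q,a}\int_{Y_k}^{Q_k}\hat D_{a,k}(\zeta)\,d\zeta+\frac4T\\
&\le\sum_{a,k}\pi_{q,a}\,\hat D_{a,k}(Q_k)\,(Q_k-Y_k)+\frac4T&&\text{(Since $\hat D_{a,k}$ is non-decreasing)}.
\end{align*}
Finally, $Q_k-Y_k=\ip{\one_{>k}}{y-q}$ and $\sum_kD_{a,k}(0)(Q_k-Y_k)=\ip{M_{a,\cdot}(0)}{y-q}$. Hence the last sum equals $\ip{h_F(q)}{y-q}$.
\end{proof}

\subsection{Small nets for general optimizers}
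For general optimizers, $U_F$ has no such formula, but it is determined up to a small error by a small sample of types. Throughout the paper we let $\Gamma:=mn(m+n)$.

\begin{lemma}\label{lem:net}
Call a finite set $\cC$ of optimizers an $\eps$-net for a class of optimizers if, for every $F$ in the class, there is an $F'\in\cC$ with $\|U_F-U_{F'}\|_\infty\le\eps$.
\begin{enumerate}[i.]
\item For $\eps\in(0,\frac12]$, the class of all optimizers has an $\eps$-net $\cC_\eps$ with $\ln|\cC_\eps|=O(\Gamma\eps^{-2}\ln^2(1/\eps))$.
\item For $c\le T$, the optimizers with at most $c$ types have a $\frac3T$-net $\cC$ with $\ln|\cC|=O(cmn\ln T)$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app:net}. Note that $\|U_F-U_{F'}\|_\infty\le\eps$ implies $\|g_F-g_{F'}\|_\infty\le2\eps$.

\section{From forecasts to non-manipulable learning}
In this section, we give a meta-algorithm that best responds to forecasts and keeps two families of tests small. One family controls the learner's regret, and the other controls the optimizer's gain.

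\begin{definition}
A test is a function $g:\Delta([n])^2\to\R$ together with a slope $h:\Delta([n])\to[-5,5]^n$ such that $g(q,y)\le\ip{h(q)}{y-q}$ for all $q,y$. The test is linear if equality always holds. A family is a finite indexed collection of tests whose convex hull contains the zero function.
\end{definition}

By Lemma~\ref{lem:reduced}, every gain function $g_F$ is a test with slope $\lambda_F$.

\begin{definition}
An auditor for a family $\cG$ is a deterministic online algorithm of the following form. At round $t$, it outputs a distribution $p^{(t)}$ over $\cG$. It is then shown a finitely supported distribution $\mu^{(t)}$ over $\Delta([n])$ and a vector $z^{(t)}\in\Delta([n])$, which give each test $g$ the reward
\[
r^{(t)}(g):=\E_{q\sim\mu^{(t)}}\big[g(q,z^{(t)})\big].
\]
The auditor has bound $R\ge5\sqrt T$ if, on every input sequence,
\[
\max_{g\in\cG}\sum_{t\in[T]}r^{(t)}(g)\le\sum_{t\in[T]}\E_{g\sim p^{(t)}}\big[r^{(t)}(g)\big]+R.
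\]
\end{definition}

A linear test takes values in $[-10,10]$. By Lemma~\ref{lem:mwu}, MWU is therefore an auditor for any family $\cG$ of at least two linear tests, with bound
\begin{equation}\label{eq:mwu_auditor}
R=15\sqrt{T\ln|\cG|}.
\end{equation}

To control the regret, we fix a finite set $V\subseteq[-1,1]^n$ such that $\ell(s)\in\conv(V)$ for every learner strategy $s$. The choice $V=\{-1,1\}^n$ is always valid. We let $\cG_1$ consist of the $2|V|$ linear tests with slopes $q\mapsto\pm(v-\ell_q)$, $v\in V$. We let $\A_1$ be MWU on $\cG_1$, with bound $R_1=15\sqrt{T\ln(2|V|)}$. The second family and its auditor are inputs to Algorithm~\ref{alg:meta}.

\begin{algorithm}[ht]
\SetKwInOut{Input}{Input}
\Input{The auditor $\A_1$, and an auditor $\A_2$ with bound $R_2$ for a family $\cG_2$}
$S\gets\lceil8T\ln n\rceil$\;
\For{$t=1,\dots,T$}{
For $k=1,2$, let $p_k^{(t)}$ be the output of $\A_k$, and let $h_k^{(t)}$ be the mean slope under $p_k^{(t)}$\;
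$h^{(t)}\gets h_1^{(t)}/R_1+h_2^{(t)}/R_2$\;
Start a new copy of MWU with $n$ experts, $S$ rounds, and $\rho=4/\sqrt T$\;
\For{$i=1,\dots,S$}{
Let $q_i\in\Delta([n])$ be its output, and give it the reward vector $h^{(t)}(q_i)$\;
}
Let $\mu^{(t)}$ be uniform over $q_1,\dots,q_S$, and play $s^{(t)}:=\E_{q\sim\mu^{(t)}}[s_q]$\;
Receive $z^{(t)}$, and show $(\mu^{(t)},z^{(t)})$ to both auditors\;
}
\caption{\textsc{Meta-Algorithm}}
\label{alg:meta}
\end{algorithm}

\begin{theorem}\label{thm:meta}
Algorithm~\ref{alg:meta} guarantees $\Reg\le45\sqrt{T\ln(2|V|)}$. Moreover, suppose that the learner receives distribution feedback, or that it receives action feedback and all tests in $\cG_2$ are linear. If an optimizer $F$ satisfies $g_F\le g+\eta$ pointwise for some $g\in\conv(\cG_2)$ and $\eta\ge0$, then
\[
\Gain(F)\le3R_2+\eta T.
\]
\end{theorem}

\subsection{Main lemma}
The main lemma says that the forecasts pass each family at the rate of its own auditor.

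\begin{lemma}\label{lem:main}
For every feedback sequence, every $k\in\{1,2\}$, and every $g\in\conv(\cG_k)$, Algorithm~\ref{alg:meta} guarantees $\sum_{t\in[T]}r^{(t)}(g)\le3R_k$.
\end{lemma}
\begin{proof}
Since $R_1,R_2\ge5\sqrt T$, the entries of $h^{(t)}(q)$ lie in $[-2/\sqrt T,2/\sqrt T]$. Applying Lemma~\ref{lem:mwu} to the inner loop, we get, for every $y\in\Delta([n])$,
\[
\E_{q\sim\mu^{(t)}}\big[\ip{h^{(t)}(q)}{y-q}\big]=\frac1S\sum_{i=1}^S\ip{h^{(t)}(q_i)}{y-q_i}\le\frac4{\sqrt T}\sqrt{\frac{\ln n}{2S}}\le\frac1T.
\]
We take $y=z^{(t)}$ and bound each test by its slope. This gives
\begin{equation}\label{eq:one_round}
\sum_{k=1}^2\frac1{R_k}\E_{g\sim p_k^{(t)}}\big[r^{(t)}(g)\big]\le\frac1T.
\end{equation}
Let $W_k:=\max_{g\in\conv(\cG_k)}\sum_tr^{(t)}(g)$. This maximum is attained in $\cG_k$, because $r^{(t)}(g)$ is linear in $g$. Summing Ineq.~\eqref{eq:one_round} over $t$ and using the auditors' bounds, we obtain
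\[
\frac{W_1-R_1}{R_1}+\frac{W_2-R_2}{R_2}\le1.
\]
Both convex hulls contain the zero function, so $W_1,W_2\ge0$. Hence $W_k\le3R_k$ for each $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:meta}}
\begin{proof}
Fix a learner strategy $s$. Since $s_q$ best responds to $q$, we have $\ip{\ell(s)-\ell_q}{q}\le0$. Therefore
\[
\ip{\ell(s)-\ell(s^{(t)})}{z^{(t)}}=\E_{q\sim\mu^{(t)}}\big[\ip{\ell(s)-\ell_q}{z^{(t)}}\big]\le\E_{q\sim\mu^{(t)}}\big[\ip{\ell(s)-\ell_q}{z^{(t)}-q}\big].
\]
The right-hand side is the reward of the linear test with slope $q\mapsto\ell(s)-\ell_q$. This test lies in $\conv(\cG_1)$ because $\ell(s)\in\conv(V)$. Lemma~\ref{lem:main} gives $\Reg\le3R_1$.

For the gain, let $\E_t$ denote the expectation conditioned on everything up to and including the choice of $\sigma^{(t)}$. In particular, $\mu^{(t)}$ and $y^{(t)}$ are fixed, and $\E_t[z^{(t)}]=y^{(t)}$. We derive that
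\begin{align*}
\E_t\big[M^{(t)}_{a^{(t)},j^{(t)}}\big]&\le U_F\big(\pi(s^{(t)}),y^{(t)}\big)&&\text{(By definition of $U_F$)}\\
&\le\E_{q\sim\mu^{(t)}}\big[U_F(\pi_q,y^{(t)})\big]&&\text{(By convexity in $\pi$)}\\
&\le\Stack(F)+\E_{q\sim\mu^{(t)}}\big[g_F(q,y^{(t)})\big]&&\text{(By Lemma~\ref{lem:reduced})}\\
&\le\Stack(F)+\eta+\E_{q\sim\mu^{(t)}}\big[g(q,y^{(t)})\big]\\
&=\Stack(F)+\eta+\E_t\big[r^{(t)}(g)\big].
\end{align*}
The last step holds because either $z^{(t)}=y^{(t)}$ or $g(q,\cdot)$ is affine. We take expectations, sum over $t$, and apply Lemma~\ref{lem:main} to finish the proof.
\end{proof}

\section{Instantiating the meta-algorithm}
If the learner knew $F$, it could use the two linear tests with slopes $\pm\lambda_F$ and obtain $\Gain(F)=O(\sqrt T)$ from action feedback. We now choose families that handle whole classes of optimizers at once.

\subsection{An efficient learner for single-crossing optimizers}
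\begin{theorem}\label{thm:single_crossing}
For every game and under either feedback model, there is a learner that runs in time $\mathrm{poly}(m,n,T)$ and guarantees $\Reg=O(\sqrt{nT})$ and
\[
\Gain(F)=O\big(\sqrt{mT(n+\log T)}\big)\qquad\text{for every single-crossing optimizer }F.
\]
\end{theorem}
\begin{proof}
We take $V=\{-1,1\}^n$. Let $\mathcal K$ consist of the zero map and the threshold maps $\kappa_{k,i}$, so that $|\mathcal K|\le nT$. Let $\cG_2$ consist of the linear tests with slopes
\[
q\mapsto\sum_{a\in[m]}\pi_{q,a}\big(v_a+4\kappa_a(q)\big),\qquad v_1,\dots,v_m\in\{-1,1\}^n,\quad\kappa_1,\dots,\kappa_m\in\mathcal K.
\]
These slopes have entries in $[-5,5]$. Since the parameters are chosen independently, the convex hull contains every slope obtained by taking $v_a\in[-1,1]^n$ and $\kappa_a\in\conv(\mathcal K)$. In particular, it contains zero. It also contains the slope $h_F$ in Eq.~\eqref{eq:hF}, because $\sum_{k,i}c_{a,k,i}\le4$. We have $\ln|\cG_2|\le mn\ln2+m\ln(nT)$. Both bounds now follow from Eq.~\eqref{eq:mwu_auditor}, Lemma~\ref{lem:quantile}, and Theorem~\ref{thm:meta} with $\eta=4/T$.

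For the running time, note that Algorithm~\ref{alg:meta} uses only the mean slopes of the auditors. The reward of a test in $\cG_2$ is a sum of $mn+m$ terms, each depending on one entry of one $v_a$ or on one $\kappa_a$. The distribution of MWU is therefore a product of $mn$ distributions on $\{-1,1\}$ and $m$ distributions on $\mathcal K$. We store these factors, and the mean slope is a linear expression in them. The same applies to $\cG_1$, whose slopes can be written as $v+\nu\ell_q$ with $v\in\{-1,1\}^n$ and $\nu\in\{-1,1\}$. Each round evaluates the mean slopes at $S=O(T\log n)$ points.
\end{proof}

In an auction, the learner knows the rules, and only the rival's value distribution is unknown. A \emph{monotone two-bidder auction} with $K$ bids consists of matrices $X,P,X',P'\in[0,1]^{K\times K}$ such that $X_{a,j}$ is non-decreasing in $j$. If the learner bids $a$ with value $v\in[0,1]$ and the rival bids $j$ with value $w\in[0,1]$, then their payoffs are $vX'_{a,j}-P'_{a,j}$ and $wX_{a,j}-P_{a,j}$, respectively. This includes first-price, second-price, and all-pay auctions with reserve prices.

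\begin{corollary}\label{cor:auction}
In every monotone two-bidder auction, there is a polynomial-time learner that observes only the rival's bids and guarantees, for every value distribution of the rival,
\[
\Reg\le45\sqrt{T\ln(4K)}\qquad\text{and}\qquad\Gain(F)\le45\sqrt{T\ln(2T+4)}+4.
\]
\end{corollary}
\begin{proof}
We let $V$ consist of the rows of $-P'$ and of $X'-P'$, so that $|V|\le2K$. Let $w:[0,1]\to[0,1]$ be the quantile function of the rival's value. She is single-crossing with $M(\zeta)=w(\zeta)X-P$. Define $\psi_0(q):=X^\top\pi_q$, $\psi_{T+1}(q):=0$, and
\[
\psi_i(q):=\sum_{a,k}\pi_{q,a}\,(X_{a,k+1}-X_{a,k})\,\kappa_{k,i}(q),\qquad i\in[T].
\]
All of these vectors lie in $[0,1]^K$. Eq.~\eqref{eq:hF} becomes
\[
h_F(q)=-P^\top\pi_q+w(0)\,\psi_0(q)+\sum_{i=1}^T\Big(w\big(\tfrac iT\big)-w\big(\tfrac{i-1}T\big)\Big)\psi_i(q)+\big(1-w(1)\big)\psi_{T+1}(q).
\]
The coefficients of the $\psi_i$ are non-negative and sum to $1$. We let $\cG_2$ consist of the $2T+4$ linear tests with slopes $q\mapsto\pm(\psi_i(q)-P^\top\pi_q)$, and we apply Eq.~\eqref{eq:mwu_auditor}, Lemma~\ref{lem:quantile}, and Theorem~\ref{thm:meta}.
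\end{proof}

\subsection{Polynomial rates for all optimizers}
Under distribution feedback we can use the gain functions themselves as tests. Nearby tests then have nearby rewards, so an auditor can combine nets at all scales.

\begin{lemma}\label{lem:chaining}
There is a family $\cG$ with an auditor of bound $O(\sqrt{\Gamma T}\log^2T)$ such that every optimizer $F$ satisfies $\|g_F-g\|_\infty\le2/T$ for some $g\in\cG$.
\end{lemma}
The proof is in Appendix~\ref{app:chaining}.

\begin{theorem}\label{thm:general}
For every game, each of the following guarantees is achieved by a learner with $\Reg=O(\sqrt{nT})$, where $\Gamma=mn(m+n)$.
\begin{enumerate}[i.]
\item Under distribution feedback, $\Gain(F)=O(\sqrt{\Gamma T}\log^2T)$ for every optimizer $F$.
\item Under action feedback, $\Gain(F)=O(\Gamma^{1/4}T^{3/4}\sqrt{\log T})$ for every optimizer $F$.
\item Under action feedback and for any given $c$, $\Gain(F)=O(\sqrt{cmnT\log T})$ for every optimizer $F$ with at most $c$ types.
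\end{enumerate}
\end{theorem}
\begin{proof}
We take $V=\{-1,1\}^n$. Part (i) follows from Theorem~\ref{thm:meta} and Lemma~\ref{lem:chaining}.

For the other parts, let $\cC$ be an $\eps$-net for the relevant class, and let $\cG_2$ consist of the linear tests with slopes $\pm\lambda_{F'}$, $F'\in\cC$. Given $F$, choose $F'\in\cC$ with $\|U_F-U_{F'}\|_\infty\le\eps$. By Lemma~\ref{lem:reduced},
\[
g_F(q,y)\le g_{F'}(q,y)+2\eps\le\ip{\lambda_{F'}(q)}{y-q}+2\eps.
\]
Theorem~\ref{thm:meta} and Eq.~\eqref{eq:mwu_auditor} give
\begin{equation}\label{eq:net_bound}
\Gain(F)\le45\sqrt{T\ln(2|\cC|)}+2\eps T.
\end{equation}

For (ii), let $\eps:=(\Gamma\ln^2(T)/T)^{1/4}$, so that the claimed bound is $O(\eps T)$. If $\eps>\frac12$, this bound follows from $\Gain(F)\le2T$. Otherwise we use the net from Lemma~\ref{lem:net}(i). Since $\ln(1/\eps)\le\ln T$, the first term of Ineq.~\eqref{eq:net_bound} is $O(\sqrt{\Gamma T}\ln(T)/\eps)=O(\eps T)$.

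Part (iii) is trivial if $c>T$. Otherwise it follows from Ineq.~\eqref{eq:net_bound} and Lemma~\ref{lem:net}(ii).
\end{proof}

\section{Lower bounds}
The lower bounds in this section hold for all learners, including randomized ones, whatever their regret. The first shows that the dependence on $T$ in Theorem~\ref{thm:single_crossing} and Theorem~\ref{thm:general}(i) is optimal up to logarithmic factors. It follows from the usual two-expert lower bound, as we explain in Appendix~\ref{app:sqrt}.

\begin{proposition}\label{prop:sqrt}
There is a game with $m=n=2$ in which, under either feedback model and against every learner, some optimizer with one type has $\Gain(F)\ge\sqrt{T/8}$.
\end{proposition}

The second shows that the factor $\sqrt{cT}$ in Theorem~\ref{thm:general}(iii) is optimal up to logarithmic factors for $c\le T^{1/3}$. It also rules out any bound of the form $\mathrm{poly}(m,n)\cdot T^\alpha$ with $\alpha<\frac23$ in Theorem~\ref{thm:general}(ii).

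\begin{theorem}\label{thm:lower}
For all $T\ge8$ and $c\ge5$, there is a game with $m=n=O(\log T)$ in which, against every learner with action feedback, some optimizer with at most $c$ types has
\[
\Gain(F)=\Omega\bigg(\frac{\min\{\sqrt{cT},\,T^{2/3}\}}{\log^3T}\bigg).
\]
\end{theorem}

\subsection{The hard instance}
Let $L=2^d$ be the largest power of two with $2L+1\le c$ and $L^3\le T$. Then $d\ge1$ and $L=\Omega(\min\{c,T^{1/3}\})$. We set
\[
B:=\lfloor T/L\rfloor\ge L^2\qquad\text{and}\qquad\delta:=\frac1{8\sqrt B}\le\frac1{8L}\le\frac1{16}.
\]

\paragraph*{The game.} Both players have the action set $\{0,\dots,d\}\times\{0,1\}$. The learner's type is a pair $(i,\tau)$, where $i$ is uniform on $\{0,\dots,d\}$. If $i\ge1$, then $\tau$ is uniform on $[0,1]$, and if $i=0$, then $\tau=\frac12$. The available actions of this type are $(i,0)$ and $(i,1)$. Its payoff is $b-\tau$ if it plays $(i,1)$ and the optimizer plays $(i,b)$, and is zero otherwise.

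For a learner strategy, let $x_{i,b}$ be the probability of playing $(i,b)$ given that the type has first coordinate $i$. Thus $x_{i,0}+x_{i,1}=1$, and action $(i,b)$ has probability $x_{i,b}/(d+1)$. Against $y$, type $(i,\tau)$ earns $y_{i,1}-\tau(y_{i,0}+y_{i,1})$ from action $(i,1)$. Hence every best response to $y$ satisfies
\begin{align}
x_{i,1}\,(y_{i,0}+y_{i,1})&=y_{i,1}&&\text{for all }i\in[d],\label{eq:br_track}\\
x_{0,b}>0\;&\Longrightarrow\;y_{0,b}\ge y_{0,1-b}&&\text{for all }b\in\{0,1\}.\label{eq:br_coin}
\end{align}
For $w\in\{0,1\}^d$, we let $\dist_w(x):=\sum_{i\in[d]}x_{i,1-w_i}$.

\paragraph*{The schedule.} We split the first $LB$ rounds into $L$ intervals $I_w$ of length $B$, one for each $w\in\{0,1\}^d$. We draw independent uniform bits $\xi=(\xi_w)_w$. In each round of $I_w$, the optimizer's action is drawn independently from the distribution
\[
y_{i,w_i}=\frac1{2d}\;\text{ for }i\in[d],\qquad y_{0,\xi_w}=\frac14+\delta,\qquad y_{0,1-\xi_w}=\frac14-\delta.
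\]
Fix a learner. We let $x^{(t)}$ describe its strategy at round $t\le LB$ under this schedule. All expectations below include the choice of $\xi$.

\paragraph*{The optimizers.} We use two kinds of optimizers. For $i\in[d]$ and $\nu\in\{-1,1\}$, the optimizer $F_{i,\nu}$ has one type. Her payoff is $\nu\cdot\big(\frac b{d+1}-\one[a=(i,1)]\big)$ if she plays $(i,b)$ and the learner plays $a$. Her payoff from every other action is zero.

For each $\xi$, the optimizer $F_\xi$ has a \emph{filler} type of probability $\frac12$, and a \emph{voter} type $(w,b)$ of probability $\frac1{4L}$ for each $w\in\{0,1\}^d$ and $b\in\{0,1\}$. The \emph{default} actions of the filler are all actions $(i,b)$ with $i\ge1$. The default action of voter $(w,b)$ is $(0,b)$. Default actions pay $0$. All other actions pay $-1$, with one exception for each $w$. If voter $(w,1-\xi_w)$ plays $(0,\xi_w)$, which we call a \emph{$w$-flip}, then her payoff against action $a$ is
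\[
\begin{cases}
1/3&\text{if }a=(0,1-\xi_w),\\
-1&\text{if }a=(i,1-w_i)\text{ for some }i\in[d],\\
0&\text{otherwise.}
\end{cases}
\]
The expected payoff of a $w$-flip is therefore
\begin{equation}\label{eq:beta}
\beta_w(x):=\frac1{d+1}\Big(\frac{x_{0,1-\xi_w}}3-\dist_w(x)\Big).
\end{equation}
Each of these optimizers has at most $2L+1\le c$ types. Let $G$ be the largest of their gains against the fixed learner.

\subsection{Proof of Theorem~\ref{thm:lower}}
We first show that if $G$ is small, then the learner's strategy is close to $w$ during $I_w$.

\begin{claim}\label{claim:track}
For every $w$, we have $\sum_{t\in I_w}\E[\dist_w(x^{(t)})]\le4d^2(d+1)G$.
\end{claim}
\begin{proof}
The expected payoff of $F_{i,\nu}$ is $\frac\nu{d+1}\big(y_{i,1}-x_{i,1}(y_{i,0}+y_{i,1})\big)$. By Eq.~\eqref{eq:br_track}, $\Stack(F_{i,\nu})=0$. For any $t_0\in\{0,\dots,LB\}$, she can draw $\xi$, follow the schedule for $t_0$ rounds, and then play $(0,0)$, which pays zero. Let $w(t)$ be the index of the interval that contains $t$. Considering both values of $\nu$, we get
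\[
\bigg|\sum_{t\le t_0}\E\big[w(t)_i-x^{(t)}_{i,1}\big]\bigg|\le2d(d+1)G.
\]
Within $I_w$, the term $w_i-x^{(t)}_{i,1}$ has a constant sign and has absolute value $x^{(t)}_{i,1-w_i}$. Applying the above bound at both ends of $I_w$ gives $\sum_{t\in I_w}\E[x^{(t)}_{i,1-w_i}]\le4d(d+1)G$. We sum over $i\in[d]$.
\end{proof}

Next, an interval is too short for the learner to identify its bit.

\begin{claim}\label{claim:coin}
For every $w$ and $t\in I_w$, we have $\E[x^{(t)}_{0,1-\xi_w}]\ge\frac14$.
\end{claim}
\begin{proof}
Fix all bits other than $\xi_w$. Let $\mathbb P_b$ be the distribution of the feedback before round $t$ when $\xi_w=b$. The product distributions $\mathbb P_0$ and $\mathbb P_1$ differ in fewer than $B$ factors, so their KL divergence is at most
\[
B\cdot2\delta\ln\frac{1+4\delta}{1-4\delta}\le B\cdot\frac{16\delta^2}{1-4\delta}\le\frac{64}3B\delta^2=\frac13.
\]
By Pinsker's inequality, their total variation distance is at most $\sqrt{1/6}\le\frac12$. The learner's own types and coins are independent of $\xi$ and of the feedback. Hence
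\[
\E\big[x^{(t)}_{0,1-\xi_w}\big]=\frac12\Big(1+\E\big[x^{(t)}_{0,1}\mid\xi_w=0\big]-\E\big[x^{(t)}_{0,1}\mid\xi_w=1\big]\Big)\ge\frac14.\qedhere
\]
\end{proof}

Finally, flips are not profitable against a learner that best responds.

\begin{claim}\label{claim:stack}
For every $\xi$, we have $\Stack(F_\xi)\le0$.
\end{claim}
\begin{proof}
Consider a strategy of $F_\xi$ with action distribution $y$, and let $x$ describe a best response to $y$. If $\beta_w(x)\le0$ for all $w$, then no action of any type has a positive expected payoff, and we are done. So suppose that $\beta_w(x)>0$ for some $w$, and let $\gamma:=\frac1{3(d+1)}$.

By Eq.~\eqref{eq:beta}, we have $\beta_w(x)\le\gamma$, $x_{0,1-\xi_w}>0$, and $\dist_w(x)<\frac13$. Any $w'\ne w$ differs from $w$ in some coordinate $i$, so $\dist_w(x)+\dist_{w'}(x)\ge x_{i,0}+x_{i,1}=1$. Thus $\dist_{w'}(x)>\frac23$ and $\beta_{w'}(x)<-\gamma$. Consequently, every non-default play other than a $w$-flip pays at most $-\gamma$.

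Let $\alpha$ be the probability of a $w$-flip, and let $\alpha'$ be the total probability of all other non-default plays. If all types play default actions, then $y_{0,\xi_w}-y_{0,1-\xi_w}=0$. The $w$-flips raise this difference by $2\alpha$, and the other non-default plays lower it by at most $2\alpha'$. Since $x_{0,1-\xi_w}>0$, the difference is non-positive by~\eqref{eq:br_coin}. Hence $\alpha'\ge\alpha$, and the optimizer's payoff is at most $\gamma\alpha-\gamma\alpha'\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The optimizer $F_\xi$ can follow the schedule as follows. During $I_w$, the filler plays $(i,w_i)$ for a uniform $i\in[d]$. Voter $(w,1-\xi_w)$ flips with probability $4L\delta\le\frac12$ and otherwise plays her default action. All other voters play their default actions. She then earns $\delta\beta_w(x^{(t)})$ at round $t\in I_w$. After round $LB$, all types play default actions. Averaging over $\xi$, we obtain
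\begin{align*}
G&\ge\delta\sum_w\sum_{t\in I_w}\E\big[\beta_w(x^{(t)})\big]&&\text{(By Claim~\ref{claim:stack})}\\
&\ge\frac{\delta L}{d+1}\Big(\frac B{12}-4d^2(d+1)G\Big)&&\text{(By Claims~\ref{claim:track} and~\ref{claim:coin})}.
\end{align*}
We rearrange, and then use $4\delta L\le\frac12$ and $\delta LB=L\sqrt B/8\ge\sqrt{LT/2}/8$. This gives
\[
G\ge\frac{\delta LB}{12(d+1)(1+4d^2\delta L)}\ge\frac{\delta LB}{6(d+1)(d^2+2)}\ge\frac{\sqrt{LT}}{408\,d^3}.
\]
The theorem follows because $L=\Omega(\min\{c,T^{1/3}\})$, $d\le\log_2T$, and $m=n=2d+2$.
\end{proof}

\section{Discussion}
We have shown that a learner need not observe its opponent's types in order to be non-manipulable at a polynomial rate. For single-crossing opponents, realized actions suffice for a polynomial-time learner whose dependence on $T$ is optimal up to a logarithmic factor. Two questions about general opponents remain open. First, the learners in Theorem~\ref{thm:general} maintain weights over exponentially large nets, and we do not know whether a polynomial rate can be achieved in polynomial time. Second, under action feedback and with no bound on the number of types, we have only located the optimal exponent of $T$ between $\frac23$ and $\frac34$. Our proofs also use the independence of the two players' types, and they do not cover correlated priors.

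\appendix
\section{Supplementary proofs}
\subsection{Proof of Lemma~\ref{lem:net}}\label{app:net}
\begin{proof}
By Lemma~\ref{lem:reduced}(ii), $\|U_F-U_{F'}\|_\infty$ is at most the supremum of $|\Phi_F-\Phi_{F'}|$ over $\Delta([m])\times[-1,1]^n$. On this domain, the integrand $\max_j((\pi^\top M)_j-\lambda_j)$ lies in $[-2,2]$. It is $1$-Lipschitz in $\pi$ for the $\ell_1$ norm, and $1$-Lipschitz in each of $\lambda$ and $M$ for the entrywise $\ell_\infty$ norm.

For (i), take an $\frac\eps8$-cover of $\Delta([m])$ in $\ell_1$ and an $\frac\eps8$-cover of $[-1,1]^n$ in $\ell_\infty$. By the standard volume bound, their product $Z$ can be chosen with $|Z|\le(24/\eps)^{m+n}$. Let $\hat F$ be the empirical distribution of $N$ independent samples from $F$. By Hoeffding's inequality, for each $(\pi,\lambda)\in Z$,
\[
\Pr\big[|\Phi_{\hat F}(\pi,\lambda)-\Phi_F(\pi,\lambda)|>\eps/4\big]\le2\exp(-N\eps^2/128).
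\]
For some $N=O((m+n)\eps^{-2}\ln(1/\eps))$ that does not depend on $F$, a union bound shows that some sample has error at most $\eps/4$ on all of $Z$. Moving to the nearest point of $Z$ changes each of $\Phi_F$ and $\Phi_{\hat F}$ by at most $\eps/4$, so the error is at most $3\eps/4$ everywhere. We now round the entries of the sampled matrices toward zero to multiples of $\eps/4$, which adds an error of at most $\eps/4$. Thus we can let $\cC_\eps$ consist of all empirical distributions of $N$ rounded matrices. There are at most $(8/\eps+1)^{mnN}$ of them, which gives the claimed bound.

For (ii), round the entries of each of the at most $c$ matrices to multiples of $1/T$. Round the probabilities to multiples of $1/(cT)$, keeping their sum equal to $1$ and changing each by at most $1/(cT)$. These two steps change $\Phi_F$ by at most $1/T$ and $2/T$, respectively. There are at most $(2T+1)^{cmn}(cT+1)^c$ possible results.
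\end{proof}

\subsection{Proof of Lemma~\ref{lem:chaining}}\label{app:chaining}
\begin{proof}
Let $H:=\lceil\log_2T\rceil$. For $k\in[H]$, we add to the net $\cC_{2^{-k}}$ the optimizer whose payoffs are all zero, and we let $\cT_k$ be the resulting collection of gain functions. Each of them is a test by Lemma~\ref{lem:reduced}, and $\cT_k$ contains the zero function. Every gain function is within distance $2^{1-k}$ of a member of $\cT_k$ in the supremum norm. Hence $\cG:=\cT_H$ is a family with the required approximation property.

We build a tree with a root at level $0$ and with the members of $\cT_k$ at level $k$. The root is the parent of all nodes at level $1$. For $k\ge1$, each node at level $k+1$ gets a parent at level $k$ within distance $2^{1-k}$. We delete the nodes above level $H$ that have no descendant at level $H$, so the leaves are the members of $\cG$. A leaf below a node at level $k\ge1$ is within distance $\sum_{k'\ge k}2^{1-k'}=2^{2-k}$ of that node. Thus any two leaves below it are within distance $2^{3-k}$ of each other. This also holds for $k=0$, because gain functions take values in $[-2,2]$.

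Each internal node at level $k$ runs MWU over its children, with $\rho=2^{3-k}$. The auditor outputs the distribution of the leaf reached by following these distributions from the root. The reward of a leaf $g$ at round $t$ is $r^{(t)}(g)$, and the reward of an internal node is the average reward of its children under its current distribution. The reward of the root is then the auditor's expected reward. Every node's reward is an average of the rewards of the leaves below it, so the rewards of the children of a node at level $k$ differ by at most $2^{3-k}$.

Fix a leaf, and apply Lemma~\ref{lem:mwu} to each edge of its path from the root. Adding these inequalities shows that the cumulative reward of the leaf exceeds that of the root by at most
\[
\sum_{k=0}^{H-1}2^{3-k}\sqrt{\frac{T\ln|\cT_{k+1}|}2}=\sum_{k=0}^{H-1}2^{3-k}\cdot O\Big(\sqrt{\Gamma T}\cdot2^{k+1}(k+1)\Big)=O\big(\sqrt{\Gamma T}\log^2T\big),
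\]
where we used Lemma~\ref{lem:net}(i).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sqrt}}\label{app:sqrt}
\begin{proof}
Both players have the actions $\{0,1\}$, and the learner has one type, with payoff $\one[a=j]$. For $b\in\{0,1\}$, let $F_b$ be the optimizer with the single payoff matrix $M_{a,j}=\one[b=j]-\one[a=j]$. Her payoff is the learner's regret with respect to action $b$, so $\Stack(F_b)\le0$.

Consider a uniformly random sequence $j^{(1)},\dots,j^{(T)}$ of pure actions, for which the two feedback models coincide. The learner's expected total payoff is $T/2$. By Khintchine's inequality, the expected count of the more frequent action is at least $T/2+\sqrt{T/8}$. Hence there are a fixed sequence and an action $b$ whose count exceeds the learner's expected payoff on that sequence by at least $\sqrt{T/8}$. By playing this sequence, $F_b$ gains at least $\sqrt{T/8}$.
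\end{proof}

\section{A manipulable learner with no profile swap regret}
By the definition of \citet{ACMMSS25}, a transcript has zero profile swap regret with respect to the observed action distributions if $\frac1T\sum_ts^{(t)}\otimes y^{(t)}$ is a convex combination of products $s\otimes y$ in which $s$ best responds to $y$. We show that this condition gives no protection against hidden types.

\begin{example}\label{ex:separation}
The learner has two equally likely types and the actions $\{0,1\}$. The optimizer's actions are the pairs $(b,b')\in\{0,1\}^2$. The learner's action $0$ pays zero. Its action $1$ pays $b-\frac23$ to the first type and $\frac12-b$ to the second type. We write a learner strategy as $(x_1,x_2)$, where $x_\theta$ is the probability that type $\theta$ plays $1$. Let $y^b$ be the uniform distribution over $(b,0)$ and $(b,1)$. The script is the repetition of the following cycle:
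\[
\begin{array}{c|ccc}
\text{round of the cycle}&1&2&3\\\hline
s^{(t)}&(1,1)&(0,0)&(0,1)\\
y^{(t)}&y^1&y^1&y^0
\end{array}
\]
\end{example}

\begin{proposition}\label{prop:separation}
In Example~\ref{ex:separation} with distribution feedback, there is a learner with $\Reg=O(\sqrt T)$ against which every optimizer with one type gains $O(\sqrt{T\log T})$, but some optimizer with two types gains at least $T/3$. She does so on a transcript whose profile swap regret is zero after every cycle.
\end{proposition}
\begin{proof}
The learner follows the script as long as the feedback agrees with it. After the first disagreement, it runs the learner of Theorem~\ref{thm:single_crossing} for the remaining rounds.

For any function $f(s,y)$ that is affine in each argument, one cycle contributes
\[
f\big((1,1),y^1\big)+f\big((0,0),y^1\big)+f\big((0,1),y^0\big)=f\big((1,0),y^1\big)+2f\Big((0,1),\frac{y^0+y^1}2\Big).
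\]
The strategy $(1,0)$ best responds to $y^1$, and $(0,1)$ best responds to $\frac12(y^0+y^1)$. Hence a complete cycle has zero profile swap regret, adds no regret with respect to any fixed strategy, and pays any optimizer $F$ with one type at most $3\,\Stack(F)$. The one incomplete cycle contributes $O(1)$. Optimizers with one type are single-crossing, so Theorem~\ref{thm:single_crossing} covers the remaining rounds.

Now let the optimizer's type be a uniform bit $\omega$, with payoff $(2a-1)\cdot\one[b'=\omega]$. Her expected payoff is $(x_1+x_2-1)\Pr[b'=\omega]$. In a best response, $x_1>0$ requires $\Pr[b=1]\ge\frac23$, and $x_2>0$ requires $\Pr[b=1]\le\frac12$. Thus $x_1+x_2\le1$, and her Stackelberg value is at most zero. Against our learner, she chooses $b$ according to the script. She plays $b'=\omega$ in the first round of each cycle and $b'=1-\omega$ in the other two. In every round $b'$ is uniform, so the feedback agrees with the script. She earns $1$ in the first round of each cycle and $0$ in the others.
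\end{proof}

\end{document}
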